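\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf A short proof of the Payne-Weinberger estimate for spherical wedge domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ratzkin and Treibergs showed that sectors minimize the first Dirichlet
eigenvalue among subdomains of a spherical wedge with a prescribed
weighted area. We give a short proof, including the case of equality,
from the isoperimetric inequality in $\R^4$ and the convexity of one
explicit function. The argument also applies near the vertex of a
hyperbolic wedge.
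\end{abstract}

A sharp lower bound for the fundamental tone of a membrane usually rests
on an isoperimetric inequality for the level sets of the ground state.
In the prototype, due to Faber~\cite{F} and Krahn~\cite{K}, area is
prescribed and the disk is extremal. Payne and Weinberger~\cite{PW} saw
that in a planar wedge one may weight length and area by the square of a
harmonic function, and that a sector is then extremal. Ratzkin and
Treibergs~\cite{RT} carried this over to the sphere and applied it to
Brownian pursuit.

This note gives a shorter proof of the spherical estimate,
Theorem~\ref{main}. The proof in~\cite{RT}, the only one we know of, maps
the wedge to a half-plane and quotes a moment inequality from~\cite{PW}.
To return to the sphere, it introduces an auxiliary exponent and applies
in turn a lemma of Szeg\H{o}, H\"older's inequality, Szeg\H{o}'s lemma
again and Jensen's inequality. It ends with a reduction to a singular
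Sturm--Liouville problem. Here a single identity, (\ref{bathtub}) below,
replaces that chain of inequalities, and two uses of Schwarz's inequality
replace the reduction.

Write the metric of $\Ss^2$ in polar coordinates as
$d\rho^2+\sin^2\!\rho\,d\theta^2$, with area element $da$. For a fixed
$\alpha\ge1$, the wedge and its sectors are the open sets
$$
\calW=\{0<\rho<\pi,\ 0<\theta<\pi/\alpha\},\qquad
\calS(r)=\calW\cap\{\rho<r\}.
$$
The weight is the square of the harmonic function
$$
w=\tan^\alpha\!\left(\frac\rho2\right)\sin\alpha\theta .
$$
A domain is a nonempty connected open set $G$, with no assumption on its
boundary, and $\lambda_1(G)$ is the minimum of the Rayleigh quotient over
$H^1_0(G)$.

\begin{thm}[Ratzkin--Treibergs]\label{main}
Let $G\subset\calW$ be a domain with $\sup_G\rho<\pi$, and define $r^*$ by
$\int_{\calS(r^*)}w^2\,da=\int_Gw^2\,da$. Then
$$
\lambda_1(G)\ge\lambda_1(\calS(r^*)).
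$$
The two sides are equal exactly when $G$ is $\calS(r^*)$ with at most a
set of capacity zero removed. If $G$ is the interior of its closure, this
means that $G=\calS(r^*)$.
\end{thm}

The statement in~\cite{RT} has $\alpha>1$ and does not mention sets of
capacity zero. They have to be allowed, since puncturing a sector changes
neither its eigenvalue nor its weighted area.

The ingredients have the following sources. The function $f$ below and
the bound (\ref{slope}) come from~\cite{RT}. The monotonicity of $f'$ is
also implicit there, since the auxiliary function $g_\beta$ of that paper
equals $3f'$ at $\beta=4/3$. Reading the weight $y^2$ as a rotation in
$\R^4$ is Payne's interpretation in Weinstein space; see~\cite{HH}. For
power weights in $\R^n$, a radial change of variables followed by a
comparison of volumes is used by Chiba and Horiuchi~\cite{CH} and by
Alvino, Brock, Chiacchio, Mercaldo and Posteraro
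\cite[Sections 3 and 5.2]{ABCMP}. Our function $h$ is the slope of the
solution of Talenti's symmetrized Poisson problem \cite{T},~\cite{Ke},
and we transplant it along level sets in the manner of Bossel~\cite{B}
and Daners~\cite{D}.

Section~\ref{isop_sec} contains the isoperimetric inequality and
Section~\ref{ray_sec} the proof of Theorem~\ref{main}. In
Section~\ref{other_sec}, which the proof does not need, we apply the same
argument to flat and hyperbolic wedges.

\section{Isoperimetric Inequality}\label{isop_sec}

In this section we lift subsets of the wedge to $\R^4$ and show that,
for a given weighted area, the sector has the lift of least perimeter.

We use two classical facts about the perimeter $\Per$ in the sense of
De~Giorgi. The first is the isoperimetric inequality
\cite[Theorem 14.1]{M}, whose equality case we do not need: if
$A\subset\R^4$ is measurable and has the volume of a ball of radius $R$,
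then
\begin{equation}\label{euclid}
\Per(A)\ge2\pi^2R^3 .
\end{equation}
The second is the coarea formula: if $0\le V\in W^{1,1}(\R^4)$ and
$g\ge0$ is a Borel function, then
\begin{equation}\label{coarea}
\int_0^\infty g(t)\Per\{V>t\}\,dt=\int_{\{V>0\}}g(V)\,|\nabla V|\,dx .
\end{equation}
For $g=1$ this is \cite[Theorem 3.40]{AFP}. Applying that case to
truncations of $V$ gives (\ref{coarea}) for indicators of intervals, and
hence for all $g$.

Put
$$
f(\rho)=\left[\tan^{2\alpha}\!\left(\frac\rho2\right)\sin\rho\right]^{1/3},
\qquad
dm=\frac{2\alpha}{\pi}\,w^2\,da
=\frac{2\alpha}{\pi}\,f^3\sin^2\!\alpha\theta\,d\rho\,d\theta ,
$$
so that $\int_{\calS(r)}g(\rho)\,dm=\int_0^rg\,f^3\,d\rho$.
Differentiating $\log f$ twice gives
\begin{equation}\label{derivs}
\frac{f'}{f}=\frac{2\alpha+\cos\rho}{3\sin\rho}>0,\qquad
\frac{f''}{f}=\frac{(\alpha-\cos\rho)^2+3(\alpha^2-1)}{9\sin^2\!\rho}>0 .
\end{equation}
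Thus $f$ increases from $0$ to $\infty$ on $(0,\pi)$ and $f'$ is strictly
increasing. Since $\cos\rho\le\alpha$, we also have
\begin{equation}\label{slope}
f'\sin\rho\le\alpha f .
\end{equation}

Parametrize the complement of the first coordinate axis in $\R^4$ by
$$
x=f(\rho)\,(\cos\alpha\theta,\ \omega\sin\alpha\theta),
\qquad(\rho,\theta)\in\calW,\quad\omega\in\Ss^2 .
$$
The Euclidean metric becomes
$f'^2d\rho^2+\alpha^2f^2d\theta^2+f^2\sin^2\!\alpha\theta\,d\omega^2$.
A function $v$ on $\calW$ lifts to a function $\tilde v$ that does not
depend on $\omega$, and a set $E$ lifts to the set $\tilde E$ of points
with $(\rho,\theta)\in E$. The form of the metric and (\ref{slope}) give
\begin{equation}\label{lift}
\int_{\R^4}\tilde v\,dx=2\pi^2\int_\calW v\,f'\,dm,\qquad
|\nabla\tilde v|
=\left(\frac{v_\rho^2}{f'^2}+\frac{v_\theta^2}{\alpha^2f^2}\right)^{1/2}
\le\frac{|dv|}{f'} .
\end{equation}
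We write $P(E)=\Per(\tilde E)/2\pi^2$.

\begin{lemma}\label{isop}
Let $E\subset\calW$ be measurable, with $m(E)=m(\calS(r))$ and $0<r<\pi$.
Then $P(E)\ge f(r)^3$. If equality holds, then $E=\calS(r)$ up to a null
set.
\end{lemma}

\begin{proof}
Write $S=\calS(r)$. Up to a null set, $\tilde S$ is the ball of radius
$f(r)$. By (\ref{lift}), the equality $m(E)=m(S)$ and the monotonicity of
$f'$,
\begin{equation}\label{bathtub}
\frac{|\tilde E|-|\tilde S|}{2\pi^2}
=\int_\calW(\chi_E-\chi_S)\bigl(f'(\rho)-f'(r)\bigr)\,dm
=\int_{E\triangle S}|f'(\rho)-f'(r)|\,dm .
\end{equation}
So $\tilde E$ has at least the volume of this ball, and strictly more
unless $E\triangle S$ is null. Now apply (\ref{euclid}).
\end{proof}

\section{Estimate of Rayleigh Quotient}\label{ray_sec}

Let $G$ be as in Theorem~\ref{main}. We write $\|\cdot\|$ for the norm of
$L^2(G,m)$ and $\|\cdot\|_*$ for that of $L^2((0,r^*),f^3d\rho)$. The next
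lemma records the substitution $u=vw$ of~\cite{PW} and transfers the coarea
formula to the wedge.

\begin{lemma}\label{subst}
Let $u\in H^1_0(G)$ and $v=u/w$. Then
\begin{equation}\label{ground}
\frac{2\alpha}{\pi}\int_Gu^2\,da=\|v\|^2,\qquad
\frac{2\alpha}{\pi}\int_G|du|^2\,da=\|dv\|^2 .
\end{equation}
If $u$ is also smooth and positive in $G$, then for every Borel function
$g\ge0$,
\begin{equation}\label{wcoarea}
\int_0^\infty g(t)\,P(\{v>t\})\,dt\le\int_Gg(v)\,|dv|\,dm .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the definition of $m$. Since $w$ is harmonic,
$$
|d(vw)|^2=w^2|dv|^2+\Div(v^2w\nabla w),
$$
which gives the second one for $u\in C_c^\infty(G)$. In general, take
$u_j\in C_c^\infty(G)$ tending to $u$ in $H^1$, and put $v_j=u_j/w$.
Applying (\ref{ground}) to the differences $u_i-u_j$ shows that
$v_j\to v$ and $dv_j\to dv$ in $L^2(G,m)$. This proves (\ref{ground}).

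The convergence also holds in $L^1(G,m)$, and $f'$ is bounded on $G$. By
(\ref{lift}), the functions $\tilde v_j\in C_c^\infty(\R^4)$ therefore
converge in $W^{1,1}(\R^4)$ to $\tilde v$, extended by zero. Now
(\ref{wcoarea}) follows from (\ref{coarea}) with $V=\tilde v$ and
(\ref{lift}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\lambda=\lambda_1(G)$ and $\lambda^*=\lambda_1(\calS(r^*))$. Let
$u>0$ be a first eigenfunction of $G$ and let $v=u/w$, so that
$\|dv\|^2=\lambda\|v\|^2$. Put $\hat v=\sup v\le\infty$ and
$G_t=\{v>t\}$, and define $r(t)$ for $t\ge0$ by
$$
m(\calS(r(t)))=m(G_t).
$$
Each level set of $v$ is null, because $u-tw$ is real analytic in $G$ and
its Laplacian $-\lambda u$ does not vanish. Hence $r(t)$ is continuous. It
is nonincreasing, goes from $r^*$ to $0$, and is positive for $t<\hat v$.

Let $\sigma=r\circ v$. For $0<s\le r^*$ we have $\{\sigma<s\}=G_t$, where
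$t$ is the largest level with $r(t)=s$. Thus
$m\{\sigma<s\}=m(\calS(s))$; that is, $\sigma$ is distributed on $G$ as
$\rho$ is on $\calS(r^*)$. Consequently
\begin{equation}\label{equi}
\|g\circ\sigma\|=\|g\|_*\qquad\text{for every Borel function $g$.}
\end{equation}
Also, for every $t<\hat v$, the subset $\{\sigma<r(t)\}$ of $G_t$ has full
measure in $G_t$. Define $h(0)=0$ and
$$
h(s)=\frac1{f(s)^3}\int_{\{\sigma<s\}}v\,dm>0,\qquad 0<s\le r^* .
$$
We estimate $\|h\|_*$ from both sides.

\smallskip
{\em From below.} Fubini's theorem, Lemma~\ref{isop},
inequality (\ref{wcoarea}) and Schwarz's inequality with (\ref{equi})
give, in turn,
\begin{align}
\|v\|^2=\int_0^{\hat v}\!\!\int_{G_t}v\,dm\,dt
&=\int_0^{\hat v}h(r(t))\,f(r(t))^3\,dt\notag\\
&\le\int_0^{\hat v}h(r(t))\,P(G_t)\,dt\label{below}\\
&\le\int_Gh(\sigma)\,|dv|\,dm
\ \le\ \|h\|_*\,\|dv\|=\sqrt\lambda\,\|h\|_*\,\|v\| .\notag
\end{align}

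{\em From above.} For $N>0$ let $k=\min(h,N)$ and
$z(s)=\int_s^{r^*}k$. The function $z(\rho)w$ is Lipschitz on
$\calS(r^*)$ and vanishes on its boundary, so it lies in
$H^1_0(\calS(r^*))$. By (\ref{ground}) for the sector, its Rayleigh
quotient is $\|k\|_*^2/\|z\|_*^2$, which is therefore at least
$\lambda^*$. Fubini's theorem and Schwarz's inequality with (\ref{equi})
give
$$
\|k\|_*^2\le\int_0^{r^*}k\,h\,f^3\,ds=\int_Gv\,z(\sigma)\,dm
\le\|v\|\,\|z\|_*\le\frac{\|v\|\,\|k\|_*}{\sqrt{\lambda^*}} .
$$
Divide by $\|k\|_*$ and let $N\to\infty$ to get
\begin{equation}\label{above}
\sqrt{\lambda^*}\,\|h\|_*\le\|v\| .
\end{equation}
Together, (\ref{below}) and (\ref{above}) prove that
$\lambda\ge\lambda^*$.

\smallskip
{\em Equality.} If $\lambda=\lambda^*$, then all the terms of
(\ref{below}) are finite and equal. Since $h(r(t))>0$, we get
$P(G_t)=f(r(t))^3$ for almost every $t<\hat v$. For these $t$,
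Lemma~\ref{isop} says that $G_t=\calS(r(t))$ up to a null set. Letting
$t\to0$ shows that $G=\calS(r^*)$ up to a null set. As $G$ is open, it is
then a dense subset of $\calS(r^*)$, and it equals $\calS(r^*)$ if it is
the interior of its closure.

For general $G$ we use the standard description of $H^1_0(G)$: it consists
of the functions in $H^1(\Ss^2)$ whose quasicontinuous representative
vanishes outside $G$, except on a set of capacity zero
\cite[Section 3.3]{HP}. The extension of $u$ by zero minimizes the
Rayleigh quotient of $\calS(r^*)$, so it has a representative that is
continuous and positive in $\calS(r^*)$. Hence $\calS(r^*)\setminus G$ has
capacity zero. Conversely, removing a set of capacity zero does not change
$H^1_0$, and so does not change $\lambda_1$.
\end{proof}

\section{Flat and hyperbolic wedges}\label{other_sec}

It is noted in~\cite{RT} that the spherical argument breaks down in the
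hyperbolic plane. The proof above does work there near the vertex. It also
gives the planar theorem of~\cite{PW} for $\alpha>1$.

\begin{cor}
Let $\alpha>1$. The conclusions of Theorem~\ref{main} hold for bounded
domains in a Euclidean wedge of angle $\pi/\alpha$, with
$w=\rho^\alpha\sin\alpha\theta$. They hold in a hyperbolic wedge of angle
$\pi/\alpha$, with $w=\tanh^\alpha(\rho/2)\sin\alpha\theta$, for domains on
which $\cosh\rho\le\alpha$.
\end{cor}

\begin{proof}
Replace the triple $(\sin\rho,\cos\rho,\tan(\rho/2))$ by $(\rho,1,\rho)$
or by $(\sinh\rho,\cosh\rho,\tanh(\rho/2))$. Both formulas in
(\ref{derivs}) remain valid on $(0,\infty)$, and both quantities are
positive. Inequality (\ref{slope}) is used only on $G$, where it reduces
to $1\le\alpha$ or to $\cosh\rho\le\alpha$. The rest of the proof is
unchanged.
\end{proof}

Any argument of this type needs a restriction in the hyperbolic case,
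because large sectors are not isoperimetric for the weight $w^2$. Indeed,
$$
\int_{\partial\calS(r)}w^2\,ds-\int_{\calS(r)}w^2\,da
=\frac{\pi}{2\alpha}\int_0^r\tanh^{2\alpha}\!\left(\frac\rho2\right)
(2\alpha+e^{-\rho})\,d\rho
$$
tends to infinity with $r$. On a geodesic disk of radius $R$ that moves to
infinity along the bisector, $w\to1$ uniformly, so the corresponding
difference tends to $2\pi(1-e^{-R})<2\pi$. A large, distant disk therefore
has less weighted perimeter than the sector of the same weighted area.

\begin{thebibliography}{ABCMP}

\bibitem[ABCMP]{ABCMP} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo \&
M. R. Posteraro. {\em Some isoperimetric inequalities on $\R^N$ with
respect to weights $|x|^\alpha$.} J. Math. Anal. Appl. {\bf 451} (2017),
280--318. arXiv:1606.02195.

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco \& D. Pallara. Functions of
Bounded Variation and Free Discontinuity Problems. Oxford University
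Press, 2000.

\bibitem[B]{B} M.-H. Bossel. {\em Membranes \'elastiquement li\'ees:
extension du th\'eor\`eme de Rayleigh-Faber-Krahn et de l'in\'egalit\'e de
Cheeger.} C. R. Acad. Sci. Paris S\'er. I Math. {\bf 302} (1986), 47--50.

\bibitem[CH]{CH} N. Chiba \& T. Horiuchi. {\em On radial symmetry and its
breaking in the Caffarelli-Kohn-Nirenberg type inequalities for $p=1$.}
Math. J. Ibaraki Univ. {\bf 47} (2015), 49--63.

\bibitem[D]{D} D. Daners. {\em A Faber-Krahn inequality for Robin problems
in any space dimension.} Math. Ann. {\bf 335} (2006), 767--785.

\bibitem[F]{F} G. Faber. {\em Beweis, dass unter allen homogenen Membranen
von gleicher Fl\"ache und gleicher Spannung die kreisf\"ormige den
tiefsten Grundton gibt.} Sitzungsber. Bayer. Akad. Wiss., Math.-Phys. Kl.
(1923), 169--172.

\bibitem[HH]{HH} A. Hasnaoui \& L. Hermi. {\em Isoperimetric inequalities
for a wedge-like membrane.} Ann. Henri Poincar\'e {\bf 15} (2014),
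369--406.

\bibitem[HP]{HP} A. Henrot \& M. Pierre. Shape Variation and Optimization.
European Mathematical Society, 2018.

\bibitem[Ke]{Ke} S. Kesavan. {\em Some remarks on a result of Talenti.}
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 15} (1988), 453--465.

\bibitem[K]{K} E. Krahn. {\em \"Uber eine von Rayleigh formulierte
Minimaleigenschaft des Kreises.} Math. Ann. {\bf 94} (1925), 97--100.

\bibitem[M]{M} F. Maggi. Sets of Finite Perimeter and Geometric
Variational Problems. Cambridge University Press, 2012.

\bibitem[PW]{PW} L. Payne \& H. Weinberger. {\em A Faber-Krahn inequality
for wedge-like membranes.} J. Math. and Phys. {\bf 39} (1960), 182--188.

\bibitem[RT]{RT} J. Ratzkin \& A. Treibergs. {\em A Payne-Weinberger
eigenvalue estimate for wedge domains on spheres.} Proc. Amer. Math. Soc.
{\bf 137} (2009), 2299--2309. arXiv:0803.3354.

\bibitem[T]{T} G. Talenti. {\em Elliptic equations and rearrangements.}
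Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3} (1976), 697--718.

\end{thebibliography}
\end{document}
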